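\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Ol}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Db}{D^{b}_{\mathrm{Coh}}}
\newcommand{\fmod}{\underline{\mathrm{mod}}}
\newcommand{\Mod}{\underline{\mathrm{Mod}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Representability over extension fields via Anderson duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18G80, 14F08}
\keywords{representability, base extension, Anderson duality, Fourier--Mukai}

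\begin{abstract}
We give a short proof of Rizzardo's theorem that a finite type cohomological functor from $\Db(X)$ to vector spaces over an extension $L$ of the base field $k$ is represented by an object of $\Db(X_L)$. The object is built with two cones from an injective resolution of $L$ over $L\otimes_k L$. One argument covers all finitely generated separable extensions of transcendence degree at most $2$, and it involves neither lifting a field action to a complex nor obstruction theory.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over a field $k$, let $L$ be an extension field of $k$, and write $j:X_L\to X$ for the projection. The aim of this paper is to give a simple proof of the following representability theorem.

\begin{theorem}\label{main}
Assume that $L$ is finitely generated and separable over $k$, with $\mathrm{trdeg}_k L\leq 2$. For every contravariant cohomological functor of finite type
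$$H:\Db(X)\to\fmod_L$$
there are an object $E\in\Db(X_L)$ and $L$-linear isomorphisms
$$H(C)\cong\Hom_{\Db(X_L)}(j^*C,E),$$
natural in $C\in \Db(X)$.
\end{theorem}

This contains Rizzardo's result \cite[Theorem 1.1]{Riz}, in which $L$ is required to be purely transcendental if its transcendence degree is $2$. Taking $L$ to be a function field gives her application to Fourier--Mukai kernels \cite[Theorem 1.2]{Riz}, without the assumption that the target surface is rational.

\begin{theorem}\label{FM}
Let $Y$ be a smooth projective variety over $k$ of dimension at most $2$, with generic point $i:\eta\to Y$. For every exact functor $F:\Db(X)\to\Db(Y)$ there is an $A\in\Db(X\times Y)$ with
$$i^*\circ F\cong i^*\circ\Phi_A,\qquad\text{where } \Phi_A=Rp_{2*}(A\otimes^{\mathbf L}p_1^*(-)).$$
\end{theorem}

The proof in \cite{Riz} first represents $H$ by an object of $D(\mathrm{QCoh}(X))$ on which $L$ acts. Most of the work goes into lifting this action from the derived category to an actual complex. This is done one variable at a time, and finite extensions need a further argument with nilpotent and idempotent endomorphisms. Rizzardo and Van den Bergh \cite[Proposition B]{RV} used $A_\infty$-methods to lift actions of arbitrary algebras of Hochschild dimension at most $2$, so the wider range of fields in Theorem \ref{main} is to be expected from their work. They also showed that lifting can fail in transcendence degree $3$ \cite[Theorem C]{RV}.

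We avoid the lifting problem by working on $X_L$ from the start. The dual of $H$ gives a homological functor $\Theta$ on $D(\mathrm{QCoh}(X_L))$. Its values carry two actions of $L$, one from $X_L$ and one from $H$, so they are modules over $R=L\otimes_kL$. The modules $\Theta(j^*C)$ are free, and
$$H(C)=\Hom_R(\Theta(j^*C),L).$$
The $R$-module $L$ has an injective resolution with three terms. Brown representability turns these into three objects on $X_L$, and two cones produce $E$.

The tools are classical, and our contribution is to apply them over the ring $L\otimes_kL$. Dualizing $H$, extending it to a large category and applying Brown representability is the method of \cite[Lemma 2.14]{CKN}, also used in \cite{Riz}. The construction from an injective resolution is that of Anderson and of Brown and Comenetz \cite{And,BC}. See \cite[\S2]{GS}, where it is noted that in injective dimension $2$ it involves a choice. The same bound appears in Beligiannis's representability theorem for categories of pure global dimension at most $2$ \cite[Remark 11.12]{Bel}. Checking coherence on projective space is an idea from \cite[Theorem A.1]{BV} and \cite{Riz}, and the deduction of Theorem \ref{FM} follows \cite{Riz}.

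\section{The Extended Functor}

We write $\Mod_R$ for the category of modules over a ring $R$, and $\fmod_L$ for that of finite dimensional $L$-vector spaces. Put
$$\T=\Db(X),\qquad \D=D(\mathrm{QCoh}(X_L)),\qquad R=L\otimes_kL.$$
We replace $\T$ by an equivalent small category, and we regard $L$ as an $R$-module through the multiplication map. As usual, functors on $\T$ are $k$-linear, and $H$ is of \emph{finite type} if $\sum_n\dim_LH(C[n])<\infty$ for all $C$.

Since $X$ is smooth, every $B\in\T$ is perfect. Hence $j^*B$ is compact in $\D$, that is, $\Hom(j^*B,-)$ preserves coproducts \cite[Example 1.13]{Nee}. Flat base change gives
\begin{equation}\label{basechange}
\Hom_\D(j^*B,j^*C)=L\otimes_k\Hom_\T(B,C)\qquad (B,C\in\T).
\end{equation}

For $M\in\D$ put $h_M=\Hom_\D(j^*(-),M)$. Given a covariant functor $N:\T\to\Mod_k$, the tensor product $h_M\otimes_\T N$ is the quotient of $\bigoplus_{B\in\T}h_M(B)\otimes_kN(B)$ by the relations
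$$(f\circ j^*u)\otimes x=f\otimes N(u)x\qquad (u:B\to B',\ f\in h_M(B'),\ x\in N(B)).$$
It preserves colimits in $N$, and $h_M\otimes_\T\Hom_\T(B,-)=h_M(B)$ by Yoneda's lemma.

\begin{definition}\label{theta}
Let $H$ be as in Theorem \ref{main}, and let $G=\Hom_L(H(-),L)$ be its dual, a covariant homological functor. Define $\Theta:\D\to\Mod_R$ by
$$\Theta(M)=h_M\otimes_\T G,\qquad (\lambda\otimes\mu)\cdot(f\otimes x)=\lambda f\otimes\mu x.$$
In particular, $\Theta(\lambda\,\id_M)$ is multiplication by $\lambda\otimes1$ for every $\lambda\in L$.
\end{definition}

The first half of the next proof is the standard argument for extending a homological functor from compact objects; compare \cite[\S2]{Kra}.

\begin{proposition}\label{extension}
The functor $\Theta$ is homological and preserves coproducts. For $C\in\T$ there is a natural isomorphism of $R$-modules
$$\Theta(j^*C)\cong L\otimes_kG(C),$$
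and this module is free.
\end{proposition}

\begin{proof}
Consider the category of pairs $(B,x)$ with $B\in\T$ and $x\in G(B)$, where an arrow $(B,x)\to(B',x')$ is a map $u:B\to B'$ with $G(u)x=x'$. This category is cofiltered. Indeed, it is nonempty, and $(B\oplus B',(x,x'))$ maps to both $(B,x)$ and $(B',x')$. Given two arrows $u,v:(B,x)\to(B',x')$, choose a triangle
$$B''\xrightarrow{w}B\xrightarrow{u-v}B'\to B''[1].$$
Then $uw=vw$, and since $G$ is homological, $x=G(w)x''$ for some $x''\in G(B'')$.

By Yoneda's lemma, $G=\colim_{(B,x)}\Hom_\T(B,-)$ as a functor to sets. The colimit is filtered, so the equality also holds for functors to $k$-vector spaces. Tensoring with $h_M$ gives
$$\Theta(M)=\colim_{(B,x)}\Hom_\D(j^*B,M).$$
Each $\Hom_\D(j^*B,-)$ is homological and preserves coproducts, and filtered colimits retain both properties.

By \eqref{basechange} we have $h_{j^*C}=L\otimes_k\Hom_\T(-,C)$. Thus $(\lambda\,j^*u)\otimes x\mapsto\lambda\otimes G(u)x$ defines an $R$-linear map $\Theta(j^*C)\to L\otimes_kG(C)$, with inverse $\lambda\otimes x\mapsto(\lambda\,\id)\otimes x$. An $L$-basis of $G(C)$ gives an $R$-basis of $L\otimes_kG(C)$.
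\end{proof}

\section{A result on Anderson duals}

In this section we represent $H$ by an object of $\D$. The category $\D$ is compactly generated \cite[Example 1.10]{Nee}, so Brown representability holds: every contravariant cohomological functor from $\D$ to abelian groups which takes coproducts to products is representable \cite[Theorem 3.1]{Nee}. We use it in the following form.

\begin{theorem}\label{anderson}
Let $\Theta:\D\to\Mod_R$ be a homological functor preserving coproducts, and let $W$ be an $R$-module of injective dimension at most $2$. There are an object $E\in\D$ and homomorphisms
$$\tau_M:\Hom_\D(M,E)\to\Hom_R(\Theta(M),W),$$
natural in $M\in\D$, such that $\tau_M$ is bijective whenever $\Theta(M[n])$ is projective for all $n\in\mathbb Z$.
\end{theorem}

\begin{proof}
Choose an injective resolution $0\to W\to I^0\to I^1\to I^2\to0$. Each functor $\Hom_R(\Theta(-),I^p)$ is cohomological and takes coproducts to products, so it is represented by an object $E^p\in\D$. By Yoneda's lemma the differentials give maps
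$$E^0\xrightarrow{a}E^1\xrightarrow{b}E^2,\qquad ba=0.$$
Complete $b$ to the first triangle below. As $ba=0$, we can write $a=sa'$ with $a':E^0\to Z$. Define $E$ by the second triangle:
$$Z\xrightarrow{s}E^1\xrightarrow{b}E^2\to Z[1],\qquad\qquad E\xrightarrow{e}E^0\xrightarrow{a'}Z\to E[1].$$

Applying $\Hom_R(\Theta(M),-)$ to the resolution gives a complex
\begin{multline}\label{resolution}
0\to\Hom_R(\Theta(M),W)\to\Hom(M,E^0)\\
\xrightarrow{a_*}\Hom(M,E^1)\xrightarrow{b_*}\Hom(M,E^2)\to0,
\end{multline}
whose first term is $\ker a_*$. Since $ae=0$, composition with $e$ maps $\Hom(M,E)$ to $\ker a_*$. This defines $\tau_M$.

Now let $M$ range over the objects for which all $\Theta(M[n])$ are projective. This class is closed under shifts, and \eqref{resolution} is exact for each of its members. Since $b_*$ is surjective for $M$ and all its shifts, the first triangle shows that $s_*$ identifies $\Hom(M,Z)$ with $\ker b_*=\operatorname{im}a_*$. Therefore $a'_*:\Hom(M,E^0)\to\Hom(M,Z)$ is surjective, with kernel $\ker a_*$. This also holds for all shifts of $M$, so the second triangle shows that $e_*$ identifies $\Hom(M,E)$ with $\ker a_*$.
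\end{proof}

The assumptions on $L$ are used only through the following well-known fact.

\begin{lemma}\label{dimension}
If $L$ is finitely generated and separable over $k$, of transcendence degree $d$, then every module over $R=L\otimes_kL$ has injective dimension at most $d$.
\end{lemma}

\begin{proof}
The field $L$ is the fraction field of a smooth $k$-algebra $S$ of dimension $d$. So $R$ is a localization of $L\otimes_kS$, which is smooth of dimension $d$ over $L$. Hence $R$ is a regular noetherian ring of Krull dimension at most $d$, and such a ring has global dimension at most $d$ (see \cite[Chapter 4]{Wei}).
\end{proof}

\begin{corollary}\label{large}
Under the hypotheses of Theorem \ref{main}, there are an object $E\in\D$ and natural $L$-linear isomorphisms $\Hom_\D(j^*C,E)\cong H(C)$ for $C\in\T$.
\end{corollary}

\begin{proof}
By Proposition \ref{extension} and Lemma \ref{dimension}, Theorem \ref{anderson} applies to the functor of Definition \ref{theta} with $W=L$, and all the modules $\Theta(j^*C[n])$ are free. We obtain natural isomorphisms
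$$\Hom_\D(j^*C,E)\xrightarrow{\ \tau\ }\Hom_R(L\otimes_kG(C),L)\cong\Hom_L(G(C),L)\cong H(C).$$
The second is $\varphi\mapsto\varphi(1\otimes-)$, and the third is biduality for the finite dimensional space $H(C)$. Both are $L$-linear. So is the first, because naturality of $\tau$ with respect to $\lambda\,\id_{j^*C}$ gives
\[\tau(\lambda f)=\tau(f)\circ\Theta(\lambda\,\id)=(\lambda\otimes1)\,\tau(f)=\lambda\,\tau(f).\qedhere\]
\end{proof}

\section{Representability by a coherent complex}

It remains to see that $E$ has bounded coherent cohomology. Fix an embedding $X\subset\pr^N_k$.

\begin{lemma}\label{coherent}
Let $E\in\D$. If $\bigoplus_n\Hom_\D(j^*\Ol_X(p),E[n])$ is finite dimensional over $L$ for $0\leq p\leq N$, then $E\in\Db(X_L)$.
\end{lemma}

\begin{proof}
Let $M$ be the pushforward of $E$ to $\pr=\pr^N_L$. It is enough to show that $M$ has bounded coherent cohomology. The diagonal of $\pr\times_L\pr$ has the Koszul resolution \cite{Bei}
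$$0\to\Ol(-N)\boxtimes\Omega^N(N)\to\dots\to\Ol(-1)\boxtimes\Omega^1(1)\to\Ol\to\Ol_\Delta\to0.$$
Let $q_1,q_2$ be the projections. The exact functor $Rq_{2*}(q_1^*M\otimes^{\mathbf L}-)$ sends $\Ol_\Delta$ to $M$. By the projection formula and flat base change, it sends $\Ol(-p)\boxtimes\Omega^p(p)$ to
$$R\Gamma(\pr,M(-p))\otimes_L\Omega^p(p).$$
These objects lie in $\Db(\pr)$, because $H^n(\pr,M(-p))=\Hom_\D(j^*\Ol_X(p),E[n])$. Since $M$ is obtained from them by finitely many shifts and cones, it lies in $\Db(\pr)$ too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $E$ from Corollary \ref{large}. For each $p$, the space
$$\bigoplus_n\Hom_\D(j^*\Ol_X(p),E[n])\cong\bigoplus_nH(\Ol_X(p)[-n])$$
is finite dimensional, as $H$ is of finite type. By Lemma \ref{coherent}, $E\in\Db(X_L)$.
\end{proof}

\begin{remark}
The same proof works for a separable extension $L$ with $\mathrm{trdeg}_kL\leq2$ that is not finitely generated. In that case $R$ is the filtered union of the rings $R'=L'\otimes_kL'$, where $L'$ runs over the finitely generated subextensions. By Lemma \ref{dimension} each $R'$ has global dimension at most $2$. So for every $R$-module $V$ we have $\mathrm{Tor}^R_3(V,L)=\colim\mathrm{Tor}^{R'}_3(V,L)=0$, and hence
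$$\mathrm{Ext}^3_R(V,L)=\Hom_L(\mathrm{Tor}^R_3(V,L),L)=0.$$
Thus $L$ has injective dimension at most $2$ over $R$, which is all that was used.
\end{remark}

\begin{proof}[Proof of Theorem \ref{FM}]
The function field $L$ of $Y$ is separable over $k$, because $Y$ is smooth. The functor $H(C)=\Hom_L(H^0(i^*FC),L)$ is cohomological, and it is of finite type because $i^*FC\in D^b(\fmod_L)$. Let $E\in\Db(X_L)$ represent it, and put $P=E^\vee\otimes\omega_{X_L}[\dim X]$, where $E^\vee$ is the derived dual. Serre duality on $X_L$ gives, naturally in $C$,
\begin{equation}\label{serre}
H^0(i^*FC)\cong\Hom_L(\Hom(j^*C,E),L)\cong H^0(X_L,P\otimes^{\mathbf L}j^*C).
\end{equation}

We now extend $P$ along $g=\id\times i:X_L\to X\times Y$. Over a product of affine open sets, $g$ is given by a localization of rings. So $g^*$ is exact, and $g^*g_*\cong\id$ on quasi-coherent sheaves. Represent $P$ by a bounded complex of coherent sheaves. Each $g_*P^q$ is the filtered union of its coherent subsheaves, and since $P^q$ is coherent, one of them, say $A_0^q$, satisfies $g^*A_0^q=P^q$. The sheaves $A^q=A_0^q+d(A_0^{q-1})$ form a bounded coherent subcomplex $A\subset g_*P$ with $g^*A=P$.

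By flat base change, $i^*\Phi_A(C)\cong R\Gamma(X_L,P\otimes^{\mathbf L}j^*C)$. So \eqref{serre} is a natural isomorphism $H^0(i^*FC)\cong H^0(i^*\Phi_AC)$. Replacing $C$ by its shifts gives such an isomorphism in every degree. Taking cohomology is an equivalence from $D^b(\fmod_L)$ to the category of finite dimensional graded $L$-vector spaces, and therefore $i^*\circ F\cong i^*\circ\Phi_A$.
\end{proof}

\end{document}
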